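\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\exd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\del}{\partial}
\newcommand{\adel}{\overline{\partial}}
\newcommand{\e}{\varepsilon}
\newcommand{\act}{\triangleright}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}

\title[A Formula for Holomorphic Structures]{A Formula for the Holomorphic Structures of Relative Hopf Modules over the Irreducible Quantum Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of D\'iaz Garc\'ia, Krutov, \'O~Buachalla, Somberg, and Strung that every finitely generated relative Hopf module over an irreducible quantum flag manifold has a covariant connection and a covariant holomorphic structure, both unique when the module is simple. A central grouplike element of the quantum Levi subalgebra defines a natural automorphism of every relative Hopf module. Differentiating this automorphism gives the connection in closed form, and its naturality gives flatness and uniqueness. The argument needs neither principal connections nor Takeuchi's equivalence.
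\end{abstract}

\section{Introduction}

In this paper we write down a single formula for the covariant holomorphic structures of the relative Hopf modules over the irreducible quantum flag manifolds $\OO_q(G/L_S)$. These modules $q$-deform the homogeneous vector bundles over the compact Hermitian symmetric spaces. A holomorphic structure is understood, as in \cite{KLvS,BS}, to be a flat $(0,1)$-connection, here for the differential calculus of Heckenberger and Kolb \cite{HK,HKdR}.

The first examples were line modules, treated in \cite{Maj,KLvS} for the Podle\'s sphere and in \cite{KM} for quantum projective space. The general existence and uniqueness theorem is due to D\'iaz Garc\'ia, Krutov, \'O~Buachalla, Somberg, and Strung \cite[Theorem 4.5]{DKOSS}. They obtain a connection from a strong principal connection \cite{BM}, which in turn comes from a choice of bicomodule splitting. They then decompose the module into simple summands, pass through the monoidal form of Takeuchi's equivalence \cite{Tak}, and deduce flatness and uniqueness from the eigenvalues of a central element $Z \in U_q(\fl_S)$.

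Other constructions have since appeared. For line modules, the holomorphic structure was realised in \cite{CDO} using a non-universal quantum principal bundle. Recently Tanisaki \cite{Tan} constructed twisted Dolbeault complexes for all comodules of the quantum parabolic subgroup, and determined their cohomology. He starts from Lusztig's root vectors and the quadratic dual of the quantised nilradical, out of which he builds a differential calculus on $\OO_q(G)$.

We reprove the theorem of \cite{DKOSS} by letting $Z$ produce the connection as well. For $a \in \OO_q(G)$, and $f$ an element of a relative Hopf module $\F$, put
\begin{align*}
\kappa(a) := a_{(1)} \langle Z, a_{(2)} \rangle S(a_{(3)}), & & \zeta(f) := \kappa(f_{(-1)}) f_{(0)}.
\end{align*}
Then $\kappa$ takes values in $\OO_q(G/L_S)$, the map $\zeta$ is a natural automorphism of $\F$, and the holomorphic structure is
\begin{align*}
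\adel_{\F}(f) = \frac{1}{1-\lambda} \, \adel \kappa(f_{(-1)}) \otimes \zeta^{-1}(f_{(0)}),
\end{align*}
where $\lambda$ is a non-zero power of $q$. The Leibniz rule is the derivative of one Hopf algebra identity. The curvature commutes with $\zeta$, and also commutes with it up to the factor $\lambda^2$, so it vanishes. Uniqueness follows in the same way, with $\lambda$ in place of $\lambda^2$. No principal bundle, equivalence of categories, or decomposition into simple objects is involved, and about the calculus we quote only Theorem \ref{thm:HK}.

The element $Z$, and the idea that its eigenvalue on forms forces flatness and uniqueness, are taken from \cite{DKOSS}. Maps of the same shape as $\kappa$ are familiar from the theory of reflection equation algebras and quantum conjugacy classes, see for example \cite{DM,KoSt}. The classical model for our formula is the canonical connection of a regular $s$-manifold \cite{GL,Kow}, which is recovered from the point symmetries by inverting the difference between the identity and the symmetry tensor. The contribution of this paper is to construct the quantum connection from $\kappa$, and to derive the whole theorem from this construction.

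The paper is organised as follows. In \S 2 we fix our conventions for connections and relative Hopf modules. In \S 3 we construct the connection, and prove flatness and uniqueness, for any quantum homogeneous space with a suitable central grouplike element. In \S 4 we check that the irreducible quantum flag manifolds are of this kind, and so obtain the main result, Theorem \ref{thm:main}.

\section{Preliminaries}

This section collects the definitions used in the paper. We work over $\mathbb{C}$, write $\Delta$, $\e$, $S$ for the structure maps of any Hopf algebra, and use Sweedler notation.

\subsection{Calculi, Connections, and Holomorphic Modules}

A \emph{differential calculus} over an algebra $B$ is a differential graded algebra $(\Omega^\bullet,\exd)$ with $\Omega^0 = B$, generated by $B$ and $\exd B$. A \emph{connection} on a left $B$-module $\F$ is a linear map $\nabla: \F \to \Omega^1 \otimes_B \F$ such that
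\begin{align*}
\nabla(bf) = \exd b \otimes f + b \nabla f, & & \text{for all } b \in B, \, f \in \F.
\end{align*}
It extends to $\Omega^1 \otimes_B \F$ by $\nabla(\omega \otimes f) := \exd \omega \otimes f - \omega \wedge \nabla f$, and is \emph{flat} if its \emph{curvature} $\nabla^2$ vanishes. The Leibniz rule shows that the curvature, and the difference of two connections, are left $B$-linear.

A complex structure \cite{KLvS,BS} gives an algebra bigrading $\Omega^\bullet = \bigoplus_{a,b} \Omega^{(a,b)}$ and a splitting $\exd = \del + \adel$, for which $(\Omega^{(\bullet,0)},\del)$ and $(\Omega^{(0,\bullet)},\adel)$ are differential calculi and $\Omega^1 = \Omega^{(1,0)} \oplus \Omega^{(0,1)}$. A connection for $\Omega^\bullet$ is thus the same as a pair of connections, one for each of these two calculi. A \emph{holomorphic structure} on a finitely generated projective left $B$-module is a flat connection for $(\Omega^{(0,\bullet)},\adel)$.

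\subsection{Quantum Homogeneous Spaces and Relative Hopf Modules} \label{sub:QHS}

Let $U$ be a Hopf algebra, $W \subseteq U$ a Hopf subalgebra, and $A$ a Hopf subalgebra of the Hopf dual $U^\circ$. The action $X \act a := a_{(1)} \langle X, a_{(2)} \rangle$ makes $A$ a left $U$-module algebra, and satisfies $\Delta(X \act a) = a_{(1)} \otimes X \act a_{(2)}$. The associated \emph{quantum homogeneous space} is the subalgebra
\[
B := \{ b \in A \mid Y \act b = \e(Y) b, \text{ for all } Y \in W \}.
\]
It satisfies $\Delta(B) \subseteq A \otimes B$. Equivalently, $B$ is the space of coinvariants for the restriction map $A \to W^\circ$.

A \emph{relative Hopf module} is a left $B$-module $\F$ with a left $A$-coaction $\Delta_L$ such that $\Delta_L(bf) = \Delta(b)\Delta_L(f)$. A \emph{morphism} is a $B$-linear comodule map. We call $\F \neq 0$ \emph{simple} if it has no proper non-zero subobject. It is enough to test this on finitely generated subobjects, since every non-zero comodule contains a non-zero finite-dimensional one.

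A \emph{covariant bimodule} is a $B$-bimodule $\Gamma$ with a left $A$-coaction compatible in this way with both actions. The tensor product coaction then makes $\Gamma \otimes_B \F$ a relative Hopf module. A differential calculus is \emph{covariant} if it is a graded $A$-comodule algebra extending $B$, with $\exd$ a comodule map. A connection is \emph{covariant} if it is a comodule map. The curvature of a covariant connection is therefore a morphism, as is the difference of two covariant connections.

Projectivity is part of the definition of a holomorphic structure, and this is our only use for the next lemma. It is well known, see \cite{MS} and \cite[\S 2.2]{HKdR}, and we include an averaging proof to keep the paper self-contained.

\begin{lem} \label{lem:proj}
If $A$ is a semisimple $W$-module, then every relative Hopf module $\F$ is projective as a left $B$-module.
\end{lem}
\begin{proof}
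Let $P: A \to B$ be the projection along the non-trivial isotypic components. Left and right multiplication by elements of $B$ commute with the action of $W$, so $P$ is a $B$-bimodule map. Write $m: B \otimes \F \to \F$ for the action, and put $\theta(a \otimes f) := P(a S(f_{(-1)})) \otimes f_{(0)}$. For $b \in B$ we have
\[
m\theta(a \otimes bf) = P\big(a S(f_{(-1)}) S(b_{(1)}) b_{(2)}\big) f_{(0)} = \e(b) \, m\theta(a \otimes f).
\]
Hence $m\theta$ vanishes on $A \otimes B^+\F$, where $B^+ := B \cap \ker \e$. Choose a linear projection $\sigma: \F \to \F$ with kernel $B^+\F$, and put $\rho(f) := \theta(f_{(-1)} \otimes \sigma(f_{(0)}))$. Since $\sigma(bf) = \e(b)\sigma(f)$, the map $\rho$ is left $B$-linear. Moreover, $m\rho(f) = m\theta(f_{(-1)} \otimes f_{(0)}) = f$. Thus $\F$ is a direct summand of the free module $B \otimes \F$.
\end{proof}

\section{Covariant Connections and Central Grouplike Elements}

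In this section we carry out the construction in the setting of \S\ref{sub:QHS}. Throughout, $Z$ is a grouplike element of the centre of $W$. In particular, $Z$ acts on $A$ as an algebra automorphism fixing $B$ pointwise.

\subsection{A Natural Automorphism}

For $n \in \mathbb{Z}$ and $a \in A$, define
\begin{align*}
\kappa_n(a) := (Z^n \act a_{(1)}) S(a_{(2)}) = a_{(1)} \langle Z^n, a_{(2)} \rangle S(a_{(3)}), & & \kappa := \kappa_1.
\end{align*}
Classically, $\kappa$ is the pullback along the map $g \mapsto gZg^{-1}$.

\begin{lem} \label{lem:kappa}
Each $\kappa_n$ takes values in $B$. Moreover, for all $a,x \in A$,
\begin{align}
\kappa_n(x_{(1)}a) \, x_{(2)} &= (Z^n \act x) \, \kappa_n(a), \label{eq:key}\\
\Delta \kappa_n(a) &= a_{(1)} S(a_{(3)}) \otimes \kappa_n(a_{(2)}), \label{eq:cop}\\
\kappa_n(a_{(1)}) \, \kappa_k(a_{(2)}) &= \kappa_{n+k}(a). \label{eq:conv}
\end{align}
\end{lem}
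\begin{proof}
For $X \in U$ we have $\langle X, \kappa_n(a) \rangle = \langle X_{(1)} Z^n S(X_{(2)}), a \rangle$. If $Y \in W$, then $Y_{(1)} Z^n S(Y_{(2)}) = \e(Y) Z^n$ by centrality, and so $\langle XY, \kappa_n(a) \rangle = \e(Y) \langle X, \kappa_n(a) \rangle$. This says that $\kappa_n(a) \in B$.

Written out, the left hand sides of the three identities are
\begin{gather*}
(Z^n \act x_{(1)}) (Z^n \act a_{(1)}) S(a_{(2)}) S(x_{(2)}) x_{(3)}, \\
a_{(1)} S(a_{(4)}) \otimes (Z^n \act a_{(2)}) S(a_{(3)}), \\
a_{(1)} \langle Z^n, a_{(2)} \rangle S(a_{(3)}) a_{(4)} \langle Z^k, a_{(5)} \rangle S(a_{(6)}).
\end{gather*}
The second is already in the required form, and the antipode axiom reduces the other two to it.
\end{proof}

For any relative Hopf module $\F$ we can now define
\begin{align*}
t: \F \to B \otimes \F, & \quad f \mapsto \kappa(f_{(-1)}) \otimes f_{(0)}, &
\zeta_{\F}: \F \to \F, & \quad f \mapsto \kappa(f_{(-1)}) f_{(0)}.
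\end{align*}
We drop the subscript when $\F$ is clear from the context.

\begin{lem} \label{lem:zeta}
The map $t$ is a comodule map, and $\zeta_{\F}$ is an automorphism of $\F$. Every morphism $T: \F \to \F'$ satisfies $T \zeta_{\F} = \zeta_{\F'} T$. If $\F$ is simple, then $\zeta_{\F}$ is a scalar.
\end{lem}
\begin{proof}
By \eqref{eq:cop}, the coaction sends $t(f)$ to
\[
f_{(-4)} S(f_{(-2)}) f_{(-1)} \otimes \kappa(f_{(-3)}) \otimes f_{(0)} = f_{(-1)} \otimes t(f_{(0)}).
\]
So $t$, and hence $\zeta$, is a comodule map. Put $\zeta_n(f) := \kappa_n(f_{(-1)}) f_{(0)}$. Taking $x \in B$ in \eqref{eq:key} shows that each $\zeta_n$ is $B$-linear, and then \eqref{eq:conv} gives $\zeta_k \zeta_n = \zeta_{n+k}$. Since $\zeta_0 = \id$, the map $\zeta$ is invertible and $\zeta^n = \zeta_n$. That $\zeta$ commutes with morphisms is immediate from its definition.

For fixed $a$, the elements $\kappa_n(a)$ are linear combinations of finitely many products $a_{(1)}S(a_{(3)})$, so they span a finite-dimensional subspace of $B$. Hence for fixed $f$ the elements $\zeta^n(f)$ span a finite-dimensional space. If $\F$ is simple, it follows that $\zeta$ has a non-zero eigenspace, which is a subobject and so equals $\F$.
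\end{proof}

\subsection{Weights of Covariant Bimodules}

The only property we require of a calculus is that its $1$-forms satisfy an analogue of \eqref{eq:key}.

\begin{defn}
A covariant bimodule $\Gamma$ has \emph{weight} $\lambda \in \mathbb{C}$ if
\begin{align} \label{eq:weight}
\kappa(\omega_{(-1)} a) \, \omega_{(0)} = \lambda \, \omega \, \kappa(a), & & \text{for all } \omega \in \Gamma, \, a \in A.
\end{align}
\end{defn}

By \eqref{eq:key}, any covariant sub-bimodule of $A$ on which $Z$ acts as $\lambda$ has weight $\lambda$. If $\Omega^\bullet$ is a covariant calculus and $\Omega^1$ has weight $\lambda$, then $\Omega^2$ has weight $\lambda^2$, because
\[
\kappa(\omega_{(-1)} \nu_{(-1)} a) \, \omega_{(0)} \wedge \nu_{(0)} = \lambda \, \omega \wedge \kappa(\nu_{(-1)} a) \nu_{(0)} = \lambda^2 \, \omega \wedge \nu \, \kappa(a).
\]

\begin{lem} \label{lem:vanish}
Let $\Gamma$ have weight $\mu \neq 1$, and let $T: \F \to \Gamma \otimes_B \F$ be a morphism such that $T \zeta_{\F} = (\id \otimes \zeta_{\F}) T$. Then $T = 0$.
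\end{lem}
\begin{proof}
By \eqref{eq:weight} we have
\[
\zeta_{\Gamma \otimes_B \F}(\omega \otimes f) = \kappa(\omega_{(-1)} f_{(-1)}) \omega_{(0)} \otimes f_{(0)} = \mu \, \omega \otimes \zeta_{\F}(f).
\]
Lemma \ref{lem:zeta} now gives $T \zeta_{\F} = \mu (\id \otimes \zeta_{\F}) T = \mu \, T \zeta_{\F}$. As $\zeta_{\F}$ is invertible, $T = 0$.
\end{proof}

\subsection{Existence, Flatness, and Uniqueness}

We now differentiate $\zeta$.

\begin{prop} \label{prop:conn}
Let $(\Omega^\bullet,\exd)$ be a covariant differential calculus over $B$ such that $\Omega^1$ has weight $\lambda \neq \pm 1$. For every relative Hopf module $\F$, the formula
\begin{align} \label{eq:formula}
\nabla f := \frac{1}{1-\lambda} \, \exd \kappa(f_{(-1)}) \otimes \zeta^{-1}(f_{(0)})
\end{align}
defines a flat covariant connection, natural in $\F$. If $\F$ is simple, then it has no other covariant connection.
\end{prop}
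\begin{proof}
\emph{Existence.} The map $\nabla = (1-\lambda)^{-1} (\exd \otimes \zeta^{-1}) \circ t$ is a composition of comodule maps. For $b \in B$ and $a \in A$, the identity \eqref{eq:key} reads $\kappa(b_{(1)}a) b_{(2)} = b \, \kappa(a)$. All factors here lie in $B$, so we may apply $\exd$ to get
\[
\big(\exd \kappa(b_{(1)}a)\big) b_{(2)} + \kappa(b_{(1)}a) \, \exd b_{(2)} = (\exd b) \kappa(a) + b \, \exd \kappa(a).
\]
By \eqref{eq:weight}, the second term on the left equals $\lambda (\exd b) \kappa(a)$. Therefore
\begin{align*}
\nabla(bf) &= \frac{1}{1-\lambda} \big(\exd \kappa(b_{(1)} f_{(-1)})\big) b_{(2)} \otimes \zeta^{-1}(f_{(0)}) \\
&= \exd b \otimes \kappa(f_{(-1)}) \zeta^{-1}(f_{(0)}) + b \nabla f \\
&= \exd b \otimes f + b \nabla f,
\end{align*}
where the first and last equalities use $B$-linearity of $\zeta^{-1}$.

\emph{Flatness.} Any morphism $T: \F \to \F'$ is a comodule map commuting with $\zeta$, so \eqref{eq:formula} gives $\nabla T = (\id \otimes T) \nabla$. This is the claimed naturality. Taking $T = \zeta$, we see that $\nabla$, and hence also its extension to $\Omega^1 \otimes_B \F$, commutes with $\id \otimes \zeta$. The curvature is thus a morphism satisfying $\nabla^2 \zeta = (\id \otimes \zeta) \nabla^2$. Since $\Omega^2$ has weight $\lambda^2 \neq 1$, it vanishes by Lemma \ref{lem:vanish}.

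\emph{Uniqueness.} If $\F$ is simple, then $\zeta$ is a scalar. So Lemma \ref{lem:vanish}, with $\Gamma = \Omega^1$, applies to the difference of any two covariant connections.
\end{proof}

\section{Holomorphic Modules over the Irreducible Quantum Flag Manifolds}

In this section we show that Proposition \ref{prop:conn} applies to both halves of the Heckenberger--Kolb calculus, and deduce the main theorem.

\subsection{Irreducible Quantum Flag Manifolds}

Let $\fg$ be a complex simple Lie algebra, with simple roots $\alpha_1, \dots, \alpha_r$ and fundamental weights $\varpi_1, \dots, \varpi_r$, where short roots have square length $2$. Fix $q \in \mathbb{R} \setminus \{-1,0,1\}$. The generators $E_i, F_i, K_i^{\pm 1}$ of the Drinfeld--Jimbo algebra $U_q(\fg)$ satisfy
\begin{gather*}
K_i E_j K_i^{-1} = q^{(\alpha_i,\alpha_j)} E_j, \qquad K_i F_j K_i^{-1} = q^{-(\alpha_i,\alpha_j)} F_j, \\
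\Delta(E_i) = E_i \otimes K_i + 1 \otimes E_i, \qquad \Delta(F_i) = F_i \otimes 1 + K_i^{-1} \otimes F_i,
\end{gather*}
and the $K_i$ are commuting grouplike elements. See \cite{KS} for the full presentation. The matrix coefficients of the finite-dimensional type-$1$ modules span the Hopf algebra $\OO_q(G) \subseteq U_q(\fg)^\circ$.

Let $\alpha_s$ be a simple root occurring with coefficient $1$ in the highest root, and put $S := \{1,\dots,r\} \setminus \{s\}$. Denote by $U_q(\fl_S)$ the Hopf subalgebra generated by all the $K_i^{\pm 1}$, together with $E_j, F_j$ for $j \in S$. From now on we take
\begin{align*}
U = U_q(\fg), & & W = U_q(\fl_S), & & A = \OO_q(G),
\end{align*}
so that $B$ is the \emph{irreducible quantum flag manifold} $\OO_q(G/L_S)$. Finite-dimensional type-$1$ modules are completely reducible over $U_q(\fl_S)$, and so Lemma \ref{lem:proj} applies.

As in \cite{DKOSS}, choose a positive integer $N$ such that $N \varpi_s = \sum_i n_i \alpha_i$ lies in the root lattice, and put $Z := K_1^{n_1} \cdots K_r^{n_r}$. Since $(\varpi_s,\alpha_j) = 0$ for $j \in S$, this is a central grouplike element of $U_q(\fl_S)$. Moreover,
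\begin{align} \label{eq:lambda}
Z E_s = \lambda E_s Z, & & Z F_s = \lambda^{-1} F_s Z, & & \text{where } \lambda := q^{N(\varpi_s,\alpha_s)} \neq \pm 1.
\end{align}

\subsection{The Heckenberger--Kolb Calculi}

Let $\Omega^\bullet = \Omega^\bullet_q(G/L_S)$ be the Heckenberger--Kolb calculus \cite{HKdR}, with one of its two mutually opposite covariant complex structures. The summands $\Omega^{(1,0)}$ and $\Omega^{(0,1)}$ are the two first-order calculi classified in \cite{HK}, where they are specified by their \emph{quantum tangent spaces}. The tangent space of a covariant first-order calculus $(\Gamma,\exd)$ is a space of functionals on $B$, each element $X$ of which satisfies
\begin{align} \label{eq:tangent}
\sum\nolimits_i b_i \, \exd c_i = 0 \quad \Longrightarrow \quad \sum\nolimits_i b_i (X \act c_i) = 0, & & \text{for } b_i, c_i \in B,
\end{align}
see \cite[\S 2.3]{HKdR}. We need the following part of the description given in \cite[\S 7]{HK} and \cite[\S 3.2]{HKdR}. See also \cite[\S 4]{CDO}.

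\begin{thm}[Heckenberger--Kolb] \label{thm:HK}
The calculi $(\Omega^{(0,1)},\adel)$ and $(\Omega^{(1,0)},\del)$ are irreducible, meaning that neither has a proper non-zero covariant sub-bimodule. Up to passing to the opposite complex structure, their quantum tangent spaces contain the non-zero functionals $E_s|_B$ and $F_s|_B$ respectively.
\end{thm}

We fix the complex structure in this way. Passing to the opposite one only interchanges $\del$ and $\adel$, which are treated symmetrically below.

\begin{lem} \label{lem:weights}
The covariant bimodules $\Omega^{(0,1)}$ and $\Omega^{(1,0)}$ have weights $\lambda$ and $\lambda^{-1}$ respectively.
\end{lem}
\begin{proof}
By \eqref{eq:tangent}, there is a well-defined non-zero map
\begin{align*}
\iota: \Omega^{(0,1)} \to A, & & b \, \adel c \mapsto b (E_s \act c),
\end{align*}
and it is a left $B$-linear comodule map. Since $K_s$ fixes $B$, the map $c \mapsto E_s \act c$ is a derivation from $B$ to $A$, so $\iota$ is right $B$-linear too. By irreducibility it is injective. It follows from \eqref{eq:lambda} that $Z$ acts on the image of $\iota$ as $\lambda$, and so $\Omega^{(0,1)}$ has weight $\lambda$ by \eqref{eq:key}. For $\Omega^{(1,0)}$, replace $E_s$ by $F_s$.
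\end{proof}

\subsection{Holomorphic Modules}

We can now prove \cite[Theorem 4.5]{DKOSS}, with explicit formulae. For a relative Hopf module $\F$, define
\begin{align*}
\del_{\F}(f) := \frac{\del \kappa(f_{(-1)}) \otimes \zeta^{-1}(f_{(0)})}{1-\lambda^{-1}}, & &
\adel_{\F}(f) := \frac{\adel \kappa(f_{(-1)}) \otimes \zeta^{-1}(f_{(0)})}{1-\lambda}.
\end{align*}

\begin{thm} \label{thm:main}
Let $\F$ be a finitely generated relative Hopf module over an irreducible quantum flag manifold $\OO_q(G/L_S)$, equipped with the Heckenberger--Kolb calculus.
\begin{enumerate}
\item The map $\nabla := \del_{\F} + \adel_{\F}$ is a left $\OO_q(G)$-covariant connection on $\F$. When $\F$ is simple, it is the only one.
\item Its $(0,1)$-component $\adel_{\F}$ is a left $\OO_q(G)$-covariant holomorphic structure on $\F$. When $\F$ is simple, it is the only one.
\end{enumerate}
Moreover, $\del_{\F}$ is also flat, and $\nabla$ is natural in $\F$.
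\end{thm}
\begin{proof}
By Lemma \ref{lem:weights} and \eqref{eq:lambda}, Proposition \ref{prop:conn} applies to each of $(\Omega^{(\bullet,0)},\del)$ and $(\Omega^{(0,\bullet)},\adel)$. Thus $\del_{\F}$ and $\adel_{\F}$ are natural flat covariant connections for these calculi, and are their only covariant connections when $\F$ is simple. As $\F$ is projective by Lemma \ref{lem:proj}, this proves (2). A covariant connection for $\Omega^\bullet$ is the same as a pair of covariant connections for the two subcalculi, which proves (1).
\end{proof}

By naturality, $\nabla$ respects every direct sum decomposition of $\F$. It therefore agrees with the connection obtained in \cite{DKOSS} by summing over simple summands. We also recover the torsion result of that paper.

\begin{prop}
For $\F = \Omega^{(0,1)}$, the torsion $\wedge \circ \adel_{\F} - \adel: \Omega^{(0,1)} \to \Omega^{(0,2)}$ vanishes.
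\end{prop}
\begin{proof}
The torsion is a morphism, and so commutes with $\zeta$. Setting $a = 1$ in \eqref{eq:weight} shows that $\zeta$ acts as $\lambda$ on its domain and as $\lambda^2 \neq \lambda$ on its codomain.
\end{proof}

\begin{remark}
Suppose that $\F$ is a subobject of $A$, as are the relative line modules. Then $\zeta$ is the action of $Z$, since \eqref{eq:key} gives $\kappa(x_{(1)}) x_{(2)} = Z \act x$ for all $x \in A$. Acting on this identity by $E_s$ yields
\[
\big(E_s \act \kappa(x_{(1)})\big)(K_s \act x_{(2)}) = (E_s Z - Z E_s) \act x = (1-\lambda) E_s Z \act x.
\]
Taking $x = K_s^{-1} Z^{-1} \act f$, we find that the map $\omega \otimes f' \mapsto \iota(\omega) f'$ sends $\adel_{\F}(f)$ to $E_s K_s^{-1} \act f$. So, just as for classical homogeneous bundles, the holomorphic structure is given by the action of a root vector.
\end{remark}

\end{document}
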